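\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cint}{{}^{c}\!\!\int}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The cohomology of $c$-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Mazzeo--Melrose theorem of Miranda and Scott, which computes the cohomology of forms with logarithmic poles along a self-transverse hypersurface. We obtain their canonical isomorphism, with no compactness or orientability assumption. No closed form has to be constructed: residues are lifted by a partition of unity, and surjectivity is deduced from injectivity.
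\end{abstract}

\maketitle

\section{Introduction}

Miranda and Scott introduced $E$-manifolds in \cite{ms}. They carried Moser's path argument over to this setting, and they computed the $E$-cohomology of the following class of examples. That computation is the theorem we reprove here.

\begin{definition}
A \textbf{$c$-manifold} is an $n$-manifold $M$ with a self-transverse immersion $i\colon Z\to M$ of a hypersurface, such that $M$ is covered by \textbf{adapted charts}. These are charts $x\colon U\cong(-a,a)^n$ in which $i$ identifies $i^{-1}(U)$ with the disjoint union of the hyperplanes $\{x_1=0\},\dots,\{x_r=0\}$, for some $r\ge 0$. In such a chart put
\[
\theta_j=\frac{dx_j}{x_j}\quad(j\le r),\qquad\qquad \theta_j=dx_j\quad(j>r).
\]
A \textbf{$c$-form} is locally a sum $\sum_I f_I\theta_I$ of exterior monomials in the $\theta_j$ with smooth coefficients. The cohomology of the complex of $c$-forms is the \textbf{$c$-cohomology} ${}^cH^*(M)$.
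\end{definition}

Adapted charts exist whenever $i$ is proper, and they are assumed in \cite{ms} as well. Theorem 29 of \cite{ms} states that
\begin{equation}\label{eq:intro}
{}^cH^p(M)\cong H^p(M)\oplus\widehat H^{p-1}(Z_1)\oplus\dots\oplus\widehat H^0(Z_p).
\end{equation}
Here $Z_k$ is the manifold of ordered $k$-fold points and $\widehat H$ is the cohomology of the forms that alternate under reordering. The $k$-th component of the isomorphism is the smooth part of the $k$-fold residue. Earlier work approaches formulas of this kind in two ways.

\begin{description}
\item[Closed lifts] For embedded $Z$, formula \eqref{eq:intro} is the theorem of Mazzeo and Melrose \cite{melrose,gmp}. It is proved by extending a closed form on $Z$ to a closed singular form on $M$ through a tubular neighborhood. The version for several embedded hypersurfaces is recorded in \cite[A.24]{glpr} and \cite[\S2.1]{llss}. The proof in \cite{ms} introduces a recursively defined complex of singular forms on every $Z_k$, and builds closed lifts from $Z_{k+1}$ to $Z_k$ using immersed tubular neighborhoods, cutoffs, a sum over sheets and a symmetrization. This step is delicate at the crossings (Remark~\ref{rem:double}). The recent paper \cite{sadegh} quotes \eqref{eq:intro} from \cite{ms} and refers to the same method for $b^k$-forms.
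\item[Sheaves] One can instead compute the local cohomology and apply a comparison theorem for complexes of sheaves. Witte \cite{witte} does this for self-crossing elliptic divisors, following Deligne \cite{deligne}.
\end{description}

Our proof needs no construction of closed lifts, no local cohomology and no sheaves. It rests on two elementary facts. The Liouville volume satisfies Stokes' formula, and every smooth alternating form on $Z_k$ is the $k$-fold residue of some $c$-form, \emph{not necessarily closed}. The first fact and Poincar\'e duality are needed even to define the map in \eqref{eq:intro}. The second takes a partition of unity. Injectivity is then a short induction, and the same induction, applied to the differential of an arbitrary lift, gives surjectivity.

The ingredients have a history. The smooth part and the residue are those of \cite{ms}. The filtration by the number of poles is Deligne's weight filtration, and Lemma~\ref{lem:lift} is the smooth analogue of his residue isomorphism \cite[\S3.1]{deligne}; see \cite[\S2.2]{mps} for its use in holomorphic log symplectic geometry. Computing principal values by odd parts and by powers $|x|^s$ is classical \cite{gs}. Our last step is a form of the familiar fact that a retraction forces a connecting homomorphism to vanish. What we add is the observation that the smooth part, which \cite{ms} uses to split an exact sequence already obtained, makes the geometric construction behind that sequence unnecessary.

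\medskip
\textbf{Organization of this paper:}
Section 2 constructs the Liouville volume and the smooth part. Section 3 treats residues. Section 4 proves the theorem and ends with a remark and an example.

\section{The Liouville volume and the smooth part}

\subsection{Integrating a $c$-density}
A \textbf{$c$-density} is a $c$-form of top degree with values in the orientation bundle $\mathrm{or}_M$. If it has compact support in an adapted chart $U$, it reads $\mu=(f/P)\,|dx|$, where $P=x_1\cdots x_r$ and $f\in C_c^\infty(U)$. Let
\[
f^-(x)=2^{-r}\sum_{e\in\{\pm1\}^r}e_1\cdots e_r\,f(e_1x_1,\dots,e_rx_r,x_{r+1},\dots,x_n)
\]
be the part of $f$ that is odd in each of $x_1,\dots,x_r$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:odd}
\frac{f^-}{P}=2^{-r}\int_{[-1,1]^r}(\partial_1\cdots\partial_rf)(t_1x_1,\dots,t_rx_r,x_{r+1},\dots,x_n)\,dt,
\end{equation}
so $f^-/P\in C_c^\infty(U)$. Define
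\begin{equation}\label{eq:vol}
\cint\mu=\int_U\frac{f^-}{P}\,dx=\lim_{\epsilon\to0}\int_{|x_1|,\dots,|x_r|\ge\epsilon}\mu .
\end{equation}
The second equality holds because $f^-/P$ is the average of $f/P$ over the sign changes of $x_1,\dots,x_r$, and these preserve the domain of integration.

\begin{proposition}\label{prop:vol}
There is a unique linear functional on compactly supported $c$-densities, the \textbf{Liouville volume}, that is given by \eqref{eq:vol} in every adapted chart. On smooth densities it is the usual integral. It vanishes on $d\nu$ for every compactly supported $\mathrm{or}_M$-valued $c$-form $\nu$ of degree $n-1$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is also supported in a second adapted chart, with product $P'$. Two defining functions of a branch of $Z$ differ by a nowhere zero smooth factor, so $|P'|=e^g|P|$ on the overlap, with $g$ smooth. For $s>0$ the density $|P'|^s\mu$ is absolutely integrable, and averaging over sign changes gives
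\[
\int|P'|^s\mu=\int_U|P|^s\,\frac{(e^{sg}f)^-}{P}\,dx\ \longrightarrow\ \int_U\frac{f^-}{P}\,dx\qquad(s\to0^+),
\]
by \eqref{eq:odd} and dominated convergence. The left side does not involve the first chart, which could have been the second one. So both charts give the same value, and a partition of unity yields the functional and its uniqueness. The claim on smooth densities follows from the limit in \eqref{eq:vol}.

For the last claim, a partition of unity reduces us to $\nu=h\,\theta_1\wedge\dots\wedge\widehat{\theta_j}\wedge\dots\wedge\theta_n$ with $h\in C_c^\infty(U)$. Then $d\nu=\pm(f/P)|dx|$, where $f=x_j\partial_jh$ if $j\le r$ and $f=\partial_jh$ if $j>r$. These operators commute with the sign changes. Hence $f^-/P$ equals $\partial_j(x_jh^-/P)$ or $\partial_j(h^-/P)$ respectively, and its integral is zero.
\end{proof}

\begin{remark}
This is the volume of \cite[Definition 23]{ms}. That definition takes a tubular neighborhood $\phi\colon N_Z\to M$ and a metric on the normal bundle $N_Z$, and forms $\lim_{\epsilon\to0}\int_{M\setminus T_\epsilon}\mu$ with $T_\epsilon=\phi(\{|v|<\epsilon\})$. (For noncompact $Z$ we understand that $\phi$ is proper on the closed unit disc bundle; otherwise every $T_\epsilon$ could be all of $M$.) Let $m\in M$ have preimages $p_1,\dots,p_r\in Z$. Near $m$, let $x_j$ be the signed length of the local inverse of $\phi$ at $p_j$. By transversality $x_1,\dots,x_r$ extend to an adapted chart. By properness, if this chart and $\epsilon$ are small, $T_\epsilon$ meets the chart exactly in $\bigcup_{j\le r}\{|x_j|<\epsilon\}$. Now apply \eqref{eq:vol} and a partition of unity.
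\end{remark}

\subsection{The smooth part of a class}
Poincar\'e duality says that, for any $n$-manifold, integration gives an isomorphism $H^p(M)\cong H_c^{n-p}(M,\mathrm{or}_M)^*$. (See \cite[Chapter V]{ghv} for oriented $M$; the general case follows by taking invariants on the orientation cover.) As in \cite{ms}, the \textbf{smooth part} $\sm\colon{}^cH^p(M)\to H^p(M)$ is defined by
\[
\int\sm[\omega]\wedge\eta=\cint\omega\wedge\eta\qquad\text{for all }[\eta]\in H_c^{n-p}(M,\mathrm{or}_M).
\]
By Proposition~\ref{prop:vol}, the right side depends only on $[\omega]$ and $[\eta]$, and $\sm[\omega]$ is the de Rham class of $\omega$ when $\omega$ is smooth. By the uniqueness in that proposition, $\sm$ commutes with automorphisms of the $c$-manifold.

\section{Iterated residues}

\begin{definition}
Let $Z_0=M$. For $k\ge1$, the \textbf{multiple point manifold} $Z_k$ consists of the ordered $k$-tuples of distinct points of $Z$ with a common image. A smooth form $\alpha$ on $Z_k$ is \textbf{compatible} if $\sigma^*\alpha=\sign(\sigma)\alpha$ for every permutation $\sigma\in S_k$. These forms make up a complex $\widehat\Omega^*(Z_k)$, with cohomology $\widehat H^*(Z_k)$.
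\end{definition}

Averaging over $S_k$ identifies $\widehat H^*(Z_k)$ with the subspace of $H^*(Z_k)$ on which $S_k$ acts by the sign. Over an adapted chart $U$, the manifold $Z_k$ is the disjoint union of the sets
\[
U_J=\{x_{j_1}=\dots=x_{j_k}=0\},
\]
where $J=(j_1,\dots,j_k)$ runs over ordered tuples of distinct indices in $\{1,\dots,r\}$. The map $Z_{k+1}\to Z_k$ that forgets the last point makes $Z_k$ a $c$-manifold with adapted charts $U_J$, and $S_k$ acts on it by automorphisms.

For $j\le r$, write a $c$-form as $\omega=\alpha\wedge\theta_j+\beta$, where $\alpha$ and $\beta$ do not contain $\theta_j$. Its \textbf{residue} $\res\omega$ is the $c$-form on $Z_1$ equal to $\alpha|_{x_j=0}$ on $U_j$. The residue is independent of the chart and commutes with $d$. It suffices to check this near the points of $U_j$ lying on no other hyperplane, which are dense. There, \emph{any} decomposition $\omega=\alpha\wedge\theta_j+\beta$ with $\alpha,\beta$ smooth gives the same pullback of $\alpha$, since $x_j\omega=\alpha\wedge dx_j$ along $U_j$. Both claims follow, because a change of chart adds a smooth form to $\theta_j$, and $d\omega=d\alpha\wedge\theta_j+d\beta$.

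Iterating, we get a $c$-form $\res^k\omega$ on $Z_k$, with $\res^0\omega=\omega$. On $U_J$ it is obtained by collecting the terms of $\omega$ that contain all of $\theta_{j_1},\dots,\theta_{j_k}$ as $\alpha\wedge\theta_{j_k}\wedge\dots\wedge\theta_{j_1}$, and restricting $\alpha$ to $U_J$. Thus $\res^k$ is $C^\infty(M)$-linear, and
\begin{equation}\label{eq:sign}
\sigma^*\res^k\omega=\sign(\sigma)\res^k\omega\qquad(\sigma\in S_k).
\end{equation}
Let $W_k=\ker(\res^{k+1})$. These are subcomplexes $0=W_{-1}\subseteq W_0\subseteq\cdots$ of the $c$-forms on $M$, and every $c$-form of degree $p$ lies in $W_p$.

\begin{lemma}\label{lem:lift}
For every $k\ge0$ we have $\res^k(W_k)=\widehat\Omega^*(Z_k)$.
\end{lemma}

\begin{proof}
A $c$-form $\sum f_I\theta_I$ has zero residue exactly when each $f_I$ vanishes on $\{x_j=0\}$ for all $j\in I$ with $j\le r$. By Hadamard's lemma this means that $f_I$ is divisible by the product of these $x_j$, that is, that the form is smooth. Applying this on $Z_k$, we see that $\omega\in W_k$ if and only if $\res^k\omega$ is smooth. With \eqref{eq:sign}, this gives one inclusion.

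Conversely, let $\alpha\in\widehat\Omega^*(Z_k)$. In an adapted chart $U$, let $\alpha_J$ be the pullback of $\alpha|_{U_J}$ by the coordinate projection $U\to U_J$, and put
\[
\omega_U=\sum_{j_1<\dots<j_k\le r}\alpha_J\wedge\theta_{j_k}\wedge\dots\wedge\theta_{j_1}.
\]
For increasing $J$, only the $J$-th term contributes to $\res^k\omega_U$ on $U_J$, since every other term lacks a pole in some $x_j$ with $j\in J$. So $\res^k\omega_U=\alpha$ on these $U_J$, and by \eqref{eq:sign} on all $U_J$. Take a partition of unity $(\rho_U)$ subordinate to adapted charts and set $\omega=\sum\rho_U\omega_U$. By $C^\infty(M)$-linearity $\res^k\omega=\alpha$, and $\omega\in W_k$ because $\alpha$ is smooth.
\end{proof}

\section{The Mazzeo--Melrose theorem for $c$-manifolds}

Put $\Phi_k[\omega]=\sm[\res^k\omega]$, with the smooth part taken on $Z_k$. This class lies in $\widehat H^*(Z_k)$, by \eqref{eq:sign} and because $\sm$ commutes with $S_k$.

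\begin{theorem}[Miranda and Scott, \cite{ms}]\label{thm:main}
For every $c$-manifold $(M,Z)$ and every $p$, the map
\[
\Phi=(\Phi_0,\dots,\Phi_p)\colon\ {}^cH^p(M)\longrightarrow H^p(M)\oplus\widehat H^{p-1}(Z_1)\oplus\dots\oplus\widehat H^0(Z_p)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
If $\omega\in W_k$ is closed, then $\res^k\omega$ is smooth, so
\begin{equation}\label{eq:tri}
\Phi_k[\omega]=[\res^k\omega]\qquad\text{and}\qquad\Phi_l[\omega]=0\quad\text{for }l>k.
\end{equation}

\emph{Injectivity.} We prove the following in all degrees, by induction on $k$:
\begin{equation}\label{eq:claim}
\text{if $\omega\in W_k$ is closed and $\Phi[\omega]=0$, then $\omega\in dW_k$.}
\end{equation}
This is trivial for $k=-1$. For $k\ge0$, \eqref{eq:tri} gives $\res^k\omega=d\beta$ with $\beta\in\widehat\Omega^*(Z_k)$. By Lemma~\ref{lem:lift}, $\beta=\res^k\nu$ for some $\nu\in W_k$. Then $\omega-d\nu$ lies in $W_{k-1}$ and is cohomologous to $\omega$. By induction it lies in $dW_{k-1}$, which proves \eqref{eq:claim}.

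\emph{Surjectivity.} Let $\alpha\in\widehat\Omega^{p-k}(Z_k)$ be closed. By Lemma~\ref{lem:lift}, choose any $p$-form $\omega\in W_k$ with $\res^k\omega=\alpha$. Then $d\omega\in W_{k-1}$, since $\res^kd\omega=d\alpha=0$. Also $\Phi[d\omega]=0$, since $[d\omega]=0$. By \eqref{eq:claim}, $d\omega=d\nu$ for some $p$-form $\nu\in W_{k-1}$. So $\omega-\nu\in W_k$ is closed and has $k$-fold residue $\alpha$, and \eqref{eq:tri} gives
\[
\Phi[\omega-\nu]=(*,\dots,*,[\alpha],0,\dots,0).
\]
By induction on $k$, the image of $\Phi$ contains every summand.
\end{proof}

\begin{remark}\label{rem:double}
The difficulty that this proof avoids is already visible for the two axes in $\mathbb R^2$. Let $\omega=\frac{dx}{x}\wedge\frac{dy}{y}$. Its residue is $\frac{dx}{x}$ on $\{y=0\}$ and $-\frac{dy}{y}$ on $\{x=0\}$. Lifting along each axis and summing over the sheets, as in the proof of \cite[Proposition 28]{ms}, gives near the origin
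\[
\frac{dx}{x}\wedge\frac{dy}{y}-\frac{dy}{y}\wedge\frac{dx}{x}=2\omega .
\]
That construction therefore needs correction terms at the crossings. Above, only smooth forms are lifted, so nothing is counted twice.
\end{remark}

The groups $\widehat H^*(Z_k)$ cannot in general be replaced by $H^*(Z_k/S_k)$, although the comment following \cite[Theorem 29]{ms} suggests this. The theorem itself is not affected.

\begin{example}
Let $M$ be the mapping torus of $(x,y)\mapsto(y,x)$ on $\mathbb R^2$, with $Z$ swept out by the two axes. Then $Z_1$ is a cylinder, and $Z_2$ is a circle on which $S_2$ acts by a half turn. Hence $\widehat H^*(Z_2)=0$, whereas $Z_2/S_2$ is a circle. By Theorem~\ref{thm:main}, ${}^cH^p(M)$ has dimension $1,2,1,0$ for $p=0,1,2,3$.
\end{example}

\end{document}
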